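\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate}

\renewcommand{\L}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Linf}{\L_{\omega_1 \omega}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\Can}{{}^{\omega}2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{claim}{Claim}[theorem]

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Prescribing isomorphism and embeddability]{Prescribing isomorphism and embeddability: a short proof of a theorem of Motto Ros}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
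Motto Ros proved that, under a mild hypothesis on the number of classes, an isomorphism relation and an analytic quasi-order can be realized, up to Borel bireducibility, as isomorphism and embeddability on a single $\Linf$-elementary class. We give a short proof of this theorem and of its refinement to classwise Borel isomorphism, using only classical descriptive set theory. The Louveau--Rosendal and Friedman--Motto Ros theorems, on which the original argument rests, are not assumed and come out as special cases. The class obtained consists of graphs.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ and $S$ be analytic quasi-orders, for instance analytic equivalence relations, on standard Borel spaces. We write $R \leq_B S$ when some Borel map $f$ satisfies $x \, R \, y \iff f(x) \, S \, f(y)$ for all $x,y$, and $R \sim_B S$ when such reductions exist in both directions. We put $E_R = R \cap R^{-1}$, and $\id(D)$ stands for equality on $D$. Two equivalence relations $E,E'$ are \emph{classwise Borel isomorphic}, written $E \simeq_{cB} E'$, if there are Borel reductions in both directions which induce mutually inverse maps on the quotients.

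For a countable language $\K$, let $\Mod(\K)$ be the Polish space of $\K$-structures with universe $\omega$. By the Lopez-Escobar theorem \cite[Theorem 16.8]{kechris}, its Borel subsets closed under isomorphism are exactly the \emph{$\Linf$-elementary classes}. Such a class $\C$ carries the relations of isomorphism $\cong_\C$, embeddability $\sqsubseteq_\C$ and bi-embeddability $\equiv_\C$. We call $\cong_\C$ an \emph{isomorphism relation}, and any equivalence relation Borel bireducible with one a \emph{quasi-isomorphism relation}.

Louveau and Rosendal \cite{louros} showed that every analytic quasi-order $R$ is Borel reducible to embeddability of countable graphs. Friedman and Motto Ros \cite{frimot} then found a class $\C$ with ${\sqsubseteq_\C} \sim_B R$ and ${\cong_\C} \simeq_{cB} \id(\RR)$. They asked which pairs $(E,R)$ are \emph{represented} by some $\C$, in the sense that ${\cong_\C} \sim_B E$ and ${\sqsubseteq_\C} \sim_B R$. Motto Ros gave the following answer; see \cite[Introduction and Theorems 3.3 and 3.4]{mot}.

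\begin{theorem}[Motto Ros]\label{thmmain}
Let $E$ be a quasi-isomorphism relation and $R$ an analytic quasi-order. Suppose that either
\begin{enumerate}[\rm (i)]
\item $\id(\RR) \leq_B E$, or
\item $E_R \leq_B E$ and $E_R \leq_B \id(\RR)$.
\end{enumerate}
Then there is an $\Linf$-elementary class $\C$ of graphs such that ${\cong_\C} \sim_B E$, ${\sqsubseteq_\C} \sim_B R$ and ${\equiv_\C} \simeq_{cB} E_R$. If $E$ is an isomorphism relation, then moreover ${\cong_\C} \simeq_{cB} E$.
\end{theorem}

The classes in \cite{mot} are stated for a language with a second binary symbol, which here may be interpreted as the empty relation.

The aim of this note is a simpler proof of Theorem \ref{thmmain}. We keep the plan of \cite{mot}, which is the only earlier proof we know. Each structure is the disjoint union of a part that carries $R$ and a part that carries $E$ but makes no difference to embeddings, and the two parts are tied together by an invariant Borel map. In \cite{mot} each of these three ingredients depends on substantial machinery. Here each is supplied by a short lemma, proved in full.

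\begin{itemize}
\item The invariant map comes in \cite[Section 2]{mot} from a study of classwise Borel embeddability, which uses effective descriptive set theory, Baire category, results of Becker--Kechris and of Gao on orbit equivalence relations, and a Schr\"oder--Bernstein argument. We get it from the separation theorem (Lemma \ref{lemsep}).

\item The part carrying $R$ is imported in \cite{mot} from \cite{frimot}. That construction, like its later version in \cite[Section 3]{cmm}, passes through the normal form theorem and the quasi-order $\leq_{\max}$ of \cite{louros}. We need neither. Starting from any tree that projects onto $R$, we take as vertices the finite approximations to $R$-chains ending at $y$, and an embedding just adds one step to each chain (Lemma \ref{lemchains}).

\item The part carrying $E$ is built in \cite[Theorem 3.1]{mot} from the trees of Friedman and Stanley \cite{frista}, and the original structure has to be recovered by a back-and-forth argument. We keep the structure itself and record its atomic diagram in the lengths of pendant paths (Lemma \ref{lemlegs}).
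\end{itemize}

Several devices are borrowed. Finite $R$-chains are how Louveau and Rosendal obtain transitivity in their normal form \cite[Theorem 2.4]{louros}. Pendant trees which restrict isomorphisms without obstructing embeddings occur in \cite{frimot} and \cite[Section 3]{cmm}. Our proof that $\C$ is Borel adapts the injective parametrizations in \cite[Theorem 3.3]{frimot} and \cite[Theorem 3.3]{mot}. Coding colors by cycles, and relations by incidence graphs, is folklore.

Section \ref{secinv} provides the invariant map, and Section \ref{secmain} proves Theorem \ref{thmmain}, with one construction for both cases. Section \ref{secmorph}, which is not needed for that proof, treats the other morphisms considered in \cite{mot}.

All standard Borel spaces are nonempty. Graphs are undirected and loopless, so an embedding is an isomorphism onto an induced subgraph. Besides the Lopez-Escobar theorem and the tree representation of analytic sets, we use three facts from \cite{kechris}. Disjoint analytic sets are separated by a Borel set (Luzin, 14.7). A Borel injection between standard Borel spaces has Borel range and Borel inverse (Luzin--Souslin, 15.2). A Borel equivalence relation $E$ with uncountably many classes satisfies $\id(\RR) \leq_B E$ (Silver, 35.20). The last fact serves only to reduce (ii) to the case of countably many classes, which is the case treated in \cite[Theorem 3.4]{mot}.

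\section{Invariant Borel maps and classwise Borel isomorphism}\label{secinv}

All our classwise Borel isomorphisms will be recognized as follows.

\begin{remark}\label{reminverse}
Let $\varphi$ be a Borel reduction of a quasi-order $S$ to a quasi-order $R$, and let $\psi$ be a Borel map in the opposite direction with $\varphi(\psi(y)) \, E_R \, y$ for all $y$. Then $\psi$ reduces $R$ to $S$. The map induced by $\varphi$ on the quotients is injective, and the one induced by $\psi$ is a right inverse of it. Hence $\varphi$ and $\psi$ witness both $S \sim_B R$ and $E_S \simeq_{cB} E_R$.
\end{remark}

A map is \emph{$E$-invariant} if it is constant on each $E$-class. We write $[A]_E$ for the $E$-saturation of a set $A$.

\begin{lemma}\label{lemsep}
Let $E$ be an analytic equivalence relation on $X$, let $D$ be a standard Borel space, and let $f \colon D \to X$ be a Borel reduction of $\id(D)$ to $E$. Then there is an $E$-invariant Borel map $\pi \colon X \to D$ with $\pi(f(d)) = d$ for all $d \in D$.
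\end{lemma}

\begin{proof}
Recall that disjoint $E$-invariant analytic sets $A,A'$ are separated by an $E$-invariant Borel set \cite[Exercise 14.14]{kechris}. Indeed, Luzin's theorem gives successively Borel sets $S_0 \supseteq A$ and $S_{k+1} \supseteq [S_k]_E$, all disjoint from $A'$, and their union is invariant.

We may assume that $D$ is a Borel subset of $\Can$. For $n \in \omega$ and $i<2$ let
\[ A_{n,i} = [f(\{ d \in D \mid d(n) = i \})]_E . \]
Since $f$ is a reduction, $A_{n,0} \cap A_{n,1} = \emptyset$. Choose an invariant Borel set $C_n \supseteq A_{n,1}$ disjoint from $A_{n,0}$, and define $\pi_0 \colon X \to \Can$ by $\pi_0(x)(n) = 1 \iff x \in C_n$. Then $\pi_0$ is Borel and invariant, and $\pi_0(f(d)) = d$. To obtain $\pi$, replace all values outside $D$ by a fixed element of $D$.
\end{proof}

The hypotheses of Theorem \ref{thmmain} are used only through the next statement.

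\begin{corollary}\label{corsection}
Let $E$ be an analytic equivalence relation on $X$ and $R$ an analytic quasi-order on $Y$ satisfying {\rm (i)} or {\rm (ii)}. Then there are Borel maps $\pi \colon X \to Y$ and $\sigma \colon Y \to X$ such that $\pi$ is $E$-invariant and $\pi(\sigma(y)) \, E_R \, y$ for all $y \in Y$.
\end{corollary}

\begin{proof}
If (i) holds, let $\sigma$ be a Borel reduction of $\id(Y)$ to $E$ and apply Lemma \ref{lemsep} to it. If (ii) holds and (i) fails, then $E_R$ is Borel and $\id(\RR) \nleq_B E_R$, so $E_R$ has countably many classes by Silver's theorem. Let $D \subseteq Y$ contain exactly one point of each class, and let $\rho \colon Y \to D$ be the Borel map sending each point to its representative. Apply Lemma \ref{lemsep} to the restriction $f$ to $D$ of a Borel reduction of $E_R$ to $E$, and put $\sigma = f \circ \rho$.
\end{proof}

\section{The main result}\label{secmain}

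We begin with the graphs that carry the quasi-order. Let $R$ be an analytic quasi-order on $Y$, which we take to be a Borel subset of $\Can$. Fix any tree $T$ on $2 \times 2 \times \omega$ such that, for all $x,y \in \Can$,
\begin{equation}\label{eqtree}
x \, R \, y \iff \exists w \in {}^\omega\omega \ \forall n \ (x \res n, y \res n, w \res n) \in T .
\end{equation}
A \emph{chain of level $n$} is a tuple
\[ c = \langle u_0, s_1, u_1, \dotsc, s_k, u_k \rangle \qquad (k \geq 0), \]
where $u_i \in {}^n 2$, $s_i \in {}^n \omega$, and $(u_{i-1},u_i,s_i) \in T$ for $1 \leq i \leq k$. Its \emph{source} is $u_0$ and its \emph{target} is $u_k$. If $n>0$, its \emph{parent} is the chain of level $n-1$ obtained by deleting the last digit of every term. Joining each chain to its parent gives a forest.

Fix an injection $\lambda \colon {}^{<\omega}2 \to \{ 3,5,7,\dotsc \}$. To each chain $c$, with source $u$ say, attach a cycle of length $\lambda(u)$ that passes through $c$ and otherwise consists of new vertices. Call the resulting countable graph $F$. Its only cycles are the attached ones. For $y \in Y$, let $F_y$ be the subgraph induced on the chains whose target is an initial segment of $y$, together with their cycles.

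\begin{lemma}\label{lemchains}
Let $x,y \in Y$.
\begin{enumerate}[\rm (a)]
\item If $x \, R \, y$, then $F_x \sqsubseteq F_y$.
\item If $F_x$ embeds into the disjoint union $F_y \sqcup B$, where $B$ is a bipartite graph, then $x \, R \, y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $w$ as in \eqref{eqtree}. A chain $c$ of level $n$ in $F_x$ has target $x \res n$, so $c {}^\smallfrown \langle w \res n, y \res n \rangle$ is a chain of $F_y$. This map on chains is injective and commutes with taking parents, so it is an embedding of the forests. It preserves sources, so it extends to the attached cycles.

(b) Let $e$ be an embedding, and consider the one-term chains $a_n = \langle x \res n \rangle$ of $F_x$. The cycle at $a_n$ is mapped onto a cycle of odd length $\lambda(x \res n)$. This can only be the cycle attached to a chain $c_n$ of $F_y$ with source $x \res n$. All its vertices other than $c_n$ have degree $2$, whereas $a_n$ has a third neighbor $a_{n+1}$. Hence $e(a_n) = c_n$.

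Now $c_n$ has level $n$ and is adjacent to $c_{n+1}$, so it is the parent of $c_{n+1}$. The $c_n$ therefore all have the same number of terms, and their termwise union is a tuple $\langle x_0, w_1, x_1, \dotsc, w_k, x_k \rangle$ of infinite sequences with $x_0 = x$ and $x_k = y$. By \eqref{eqtree}, $w_i$ witnesses $x_{i-1} \, R \, x_i$. Since $R$ is reflexive and transitive, $x \, R \, y$.
\end{proof}

Next we store information where isomorphisms see it and embeddings do not. A \emph{labeled graph} is a countable graph $H$ in which every vertex $v$ has a label $\ell(v) \in \omega$. Form the unlabeled graph $H^*$ by attaching to each $v$, for each $n > \ell(v)$, one path with $n$ edges that starts at $v$ and otherwise consists of new vertices. We call this path the \emph{$n$-leg} at $v$.

\begin{lemma}\label{lemlegs}
Let $H$ and $K$ be labeled graphs.
\begin{enumerate}[\rm (a)]
\item $H^* \sqsubseteq K^*$ if and only if $H \sqsubseteq K$ as unlabeled graphs.
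\item Restriction to $H$ is a bijection from the isomorphisms $H^* \to K^*$ onto the label-preserving isomorphisms $H \to K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertices of $H$ are exactly the vertices of infinite degree in $H^*$, and likewise for $K$. So an embedding $H^* \to K^*$ restricts to an embedding $H \to K$. Conversely, an embedding $e \colon H \to K$ extends to $H^*$ by sending the $n$-leg at $v$ onto an initial segment of the $(n + \ell(e(v)))$-leg at $e(v)$. This proves (a).

An isomorphism $h \colon H^* \to K^*$ maps $H$ onto $K$, and the legs at $v$ onto the legs at $h(v)$. It preserves labels because the shortest leg at $v$ has length $\ell(v)+1$. Conversely, a label-preserving isomorphism $H \to K$ extends in exactly one way, because there is exactly one leg of each permitted length at each vertex.
\end{proof}

The two lemmas together realize the pullback of $R$ along any invariant Borel map.

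\begin{theorem}\label{thmpullback}
Let $\E \subseteq \Mod(\K)$ be an $\Linf$-elementary class, $R$ an analytic quasi-order on $Y$, and $\pi \colon \E \to Y$ a $\cong_\E$-invariant Borel map. Then there are an $\Linf$-elementary class $\C$ of graphs and Borel maps $\Gamma \colon \E \to \C$ and $\Delta \colon \C \to \E$ witnessing ${\cong_\E} \simeq_{cB} {\cong_\C}$, such that for all $z,z' \in \E$
\[ \Gamma(z) \sqsubseteq \Gamma(z') \iff \pi(z) \, R \, \pi(z') . \]
\end{theorem}

\begin{proof}
Replacing functions and constants by relations, we may assume that $\K$ is relational. Let $B$ be the graph with three kinds of vertices: the \emph{points} $n \in \omega$; the \emph{atoms} $(P,t)$, where $P \in \K$ and $t$ is a tuple of points whose length is the arity of $P$; and the \emph{links} $(P,t,i)$, where $(P,t)$ is an atom and $i < |t|$. The link $(P,t,i)$ is joined to the atom $(P,t)$ and to the point $t(i)$, and there are no other edges. Every edge contains exactly one link, so $B$ is bipartite.

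For $z \in \E$, let $H_z$ be the graph $F_{\pi(z)} \sqcup B$ with the following labels:
\begin{itemize}
\item a vertex $v$ of $F_{\pi(z)}$ has the label $(\mathrm{name},v)$;
\item every point has the label $\mathrm{point}$;
\item the link $(P,t,i)$ has the label $(\mathrm{link},i)$;
\item the atom $(P,t)$ has the label $(\mathrm{true},P)$ if $z \models P(t)$, and $(\mathrm{false},P)$ otherwise.
\end{itemize}
These labels lie in a countable set independent of $z$, which we identify with $\omega$. Put $G_z = H_z^*$. By Lemmas \ref{lemlegs}(a) and \ref{lemchains},
\begin{equation}\label{eqemb}
G_z \sqsubseteq G_{z'} \iff F_{\pi(z)} \sqcup B \sqsubseteq F_{\pi(z')} \sqcup B \iff \pi(z) \, R \, \pi(z') .
\end{equation}

\begin{claim}\label{claimiso}
Restriction to the points is a bijection from the isomorphisms $G_z \to G_{z'}$ onto the isomorphisms $z \to z'$.
\end{claim}

\begin{proof}[Proof of the Claim]
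By Lemma \ref{lemlegs}(b) we may consider label-preserving isomorphisms $h \colon H_z \to H_{z'}$ instead. Such an $h$ fixes every vertex of $F_{\pi(z)}$ and acts on the points by a permutation $p$. It sends an atom $(P,t)$ to an atom $(P,t')$ such that $z \models P(t) \iff z' \models P(t')$. It must then send $(P,t,i)$ to $(P,t',i)$, and hence $t(i)$ to $t'(i)$. Thus $t' = p \circ t$. It follows that $p$ is an isomorphism $z \to z'$ and that $p$ determines $h$.

Conversely, if $p \colon z \to z'$ is an isomorphism, then $\pi(z) = \pi(z')$, and the same formulas define a label-preserving isomorphism $H_z \to H_{z'}$ extending $p$.
\renewcommand{\qedsymbol}{$\square$ \textit{Claim}}
\end{proof}

Let $\C$ be the set of graphs on $\omega$ isomorphic to some $G_z$ with $z \in \E$. We have to show that $\C$ is Borel and that $z$ can be recovered, up to isomorphism, in a Borel way.

Every $G_z$ is an infinite induced subgraph of one countable graph $U$, namely $F \sqcup B$ with legs of all positive lengths at every vertex. Whether a given vertex of $U$ lies in $G_z$ depends only on an initial segment of $\pi(z)$ or on one atomic fact about $z$, and so is a Borel condition on $z$. Hence the set $W$ of all $(z,g) \in \E \times {}^\omega U$ such that
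\[ g \text{ is a bijection of } \omega \text{ onto } G_z \text{ and } g^{-1} \text{ is increasing on the points} \]
is Borel. For $(z,g) \in W$, let $\Phi(z,g)$ be the pullback of $G_z$ along $g$, that is, the graph on $\omega$ in which $i,j$ are adjacent exactly when $g(i),g(j)$ are adjacent in $U$. The map $\Phi$ is Borel.

\begin{claim}\label{claimbij}
$\Phi$ is a bijection of $W$ onto $\C$.
\end{claim}

\begin{proof}[Proof of the Claim]
Suppose that $\Phi(z,g) = \Phi(z',g')$. Then $h = g' \circ g^{-1}$ is an isomorphism $G_z \to G_{z'}$, and it restricts to an isomorphism $p \colon z \to z'$. Since $g^{-1}$ and $(g')^{-1}$ are increasing on the points, the permutation $p$ is increasing, so it is the identity. Thus $z = z'$. By Claim \ref{claimiso}, $h$ is the identity too, so $g = g'$.

Any $G \in \C$ is the pullback of some $G_z$ along some bijection $g \colon \omega \to G_z$. Let $p$ be the permutation of the points for which $g^{-1} \circ p^{-1}$ is increasing. Let $z' \in \E$ be the image of $z$ under $p$, and let $h \colon G_z \to G_{z'}$ be the isomorphism extending $p$. Then $(z', h \circ g) \in W$ and $\Phi(z', h \circ g) = G$.
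\renewcommand{\qedsymbol}{$\square$ \textit{Claim}}
\end{proof}

By the Luzin--Souslin theorem, $\C$ and $\Phi^{-1}$ are Borel. Being closed under isomorphism, $\C$ is an $\Linf$-elementary class. Let $\Delta(G)$ be the first coordinate of $\Phi^{-1}(G)$. Fix an ordering of $U$ of type $\omega$, and let $\Gamma(z)$ be the pullback of $G_z$ along its increasing enumeration. Both maps are Borel, and $\Gamma(\Delta(G)) \cong G$ for all $G \in \C$. By Claim \ref{claimiso}, $\Gamma$ reduces $\cong_\E$ to $\cong_\C$. Remark \ref{reminverse} and \eqref{eqemb} now give the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Choose $\E$ with ${\cong_\E} \sim_B E$, taking ${\cong_\E} = E$ if $E$ is an isomorphism relation. The pair $(\cong_\E,R)$ still satisfies (i) or (ii). Let $\pi,\sigma$ be given by Corollary \ref{corsection}, and then $\C,\Gamma,\Delta$ by Theorem \ref{thmpullback}, so that ${\cong_\C} \simeq_{cB} {\cong_\E}$. Since $G \cong \Gamma(\Delta(G))$ for $G \in \C$, the map $\pi \circ \Delta$ reduces $\sqsubseteq_\C$ to $R$. Since $\Delta(\Gamma(z)) \cong z$ and $\pi$ is invariant,
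\[ (\pi \circ \Delta)\bigl( (\Gamma \circ \sigma)(y) \bigr) = \pi(\sigma(y)) \; E_R \; y \]
for all $y$. By Remark \ref{reminverse}, ${\sqsubseteq_\C} \sim_B R$ and ${\equiv_\C} \simeq_{cB} E_R$.
\end{proof}

For completeness we include the easy converse observed in \cite{mot}.

\begin{corollary}
Let $E$ be a quasi-isomorphism relation and $R$ an analytic quasi-order. Suppose that at least one of $E,E_R$ either has countably many classes or is $\geq_B \id(\RR)$. Then $(E,R)$ is represented by an $\Linf$-elementary class if and only if {\rm (i)} or {\rm (ii)} holds.
\end{corollary}

\begin{proof}
Suppose that $\C$ represents $(E,R)$ and that (i) fails. A reduction of $\id(D)$ to $\equiv_\C$ is also a reduction to $\cong_\C$, so $\id(D) \leq_B E_R$ implies $\id(D) \leq_B E$. In particular $\id(\RR) \nleq_B E_R$. Hence one of $E,E_R$ has countably many classes, and since $\equiv_\C$ is coarser than $\cong_\C$, in either case $E_R$ does. These classes are analytic and coanalytic, hence Borel. So $E_R \sim_B \id(D)$ for a countable $D$, and (ii) follows.
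\end{proof}

Taking for $E$ an isomorphism relation classwise Borel isomorphic to $\id(\RR)$, we recover the theorem of Friedman and Motto Ros, and with it the completeness of graph embeddability. For instance, one can use the structures with infinitely many unary predicates, each either empty or full.

The members of $\C$ may also be required to be connected. Indeed, each $G_z$ is disconnected, so its complement is connected, and passing to complements changes neither embeddings nor isomorphisms.

\section{Replacing embeddings with other morphisms}\label{secmorph}

In the terminology of \cite{mot}, a map between graphs is a \emph{weak-homomorphism} if it preserves adjacency, and a \emph{homomorphism} if it preserves both adjacency and non-adjacency. We write $G \preceq^{wepi} G'$ if some weak-homomorphism maps $G'$ onto $G$.

Versions of Theorem \ref{thmmain} for the three resulting quasi-orders appear in \cite[Sections 3 and 4]{mot}. There the version for $\preceq^{wepi}$ relies on \cite[Section 5.1]{cmm}, and the one for weak-homomorphisms needs two relation symbols, the case of graphs being left open. We obtain all three for graphs by replacing the cycles with finite graphs that admit no weak-homomorphisms between them. This is a standard device in the theory of graph homomorphisms; see \cite{helnes}.

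\begin{theorem}
Theorem \ref{thmmain} remains true, with $\C$ a class of graphs, if $\sqsubseteq$ is replaced by the homomorphism quasi-order, by the weak-homomorphism quasi-order or by $\preceq^{wepi}$, and $\equiv$ by the associated equivalence relation.
\end{theorem}

\begin{proof}
By a theorem of Erd\H{o}s \cite{erdos}, for every $k$ there is a finite graph whose girth and chromatic number both exceed $k$. So we can choose finite, connected, triangle-free, non-bipartite graphs $A_0,A_1,\dotsc$ such that, for $i<j$, the girth and the chromatic number of $A_j$ exceed the number of vertices of $A_i$. The chromatic number rules out a weak-homomorphism $A_j \to A_i$. There is none from $A_i$ to $A_j$ either, since its image would induce a forest. Reindex these graphs as $A_u$, for $u \in {}^{<\omega}2$.

In the definition of $F$, replace the cycle at a chain $c$ with source $u$ by a new copy of $A_u$, all of whose vertices are joined to $c$. The proofs of Lemma \ref{lemchains}(a) and of Claims \ref{claimiso} and \ref{claimbij} are unaffected. In particular, $\pi(z) \, R \, \pi(z')$ still implies $G_z \sqsubseteq G_{z'}$.

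Conversely, let $e \colon G_z \to G_{z'}$ be a weak-homomorphism, and put $x = \pi(z)$ and $a_n = \langle x \res n \rangle$. In $G_{z'}$, the neighbors of a chain with source $u$ induce a copy of $A_u$ together with isolated vertices. The neighbors of any other vertex induce a forest, because the graphs $A_u$ are triangle-free. As $e$ maps a copy of $A_{x \res n}$ into the set of neighbors of $e(a_n)$, the vertex $c_n = e(a_n)$ is a chain of $F_{\pi(z')}$ with source $x \res n$. The last paragraph of the proof of Lemma \ref{lemchains} now gives $\pi(z) \, R \, \pi(z')$.

Thus Theorems \ref{thmpullback} and \ref{thmmain} hold for the modified class $\C$, and on this class the embeddability, homomorphism and weak-homomorphism quasi-orders coincide. This settles the first two cases.

For $\preceq^{wepi}$, let $\C$ be the modified class for the pair $(E,R^{-1})$, noting that $E_{R^{-1}} = E_R$. Its members have no isolated vertices. For $G \in \C$, let $G^+$ be $G$ with countably infinitely many isolated vertices added, and let $\C^+$ consist of all copies of these graphs on $\omega$. A graph belongs to $\C^+$ exactly when its isolated and its non-isolated vertices both form infinite sets and the latter, enumerated increasingly, give a member of $\C$. So $\C^+$ is Borel, and adding and deleting isolated vertices are Borel operations that are mutually inverse up to isomorphism.

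Let $G,K \in \C$. A weak-homomorphism $K^+ \to G^+$ sends non-isolated vertices to non-isolated vertices, so it restricts to a weak-homomorphism $K \to G$. Conversely, a weak-homomorphism $K \to G$ extends to a surjective one $K^+ \to G^+$, by mapping the isolated vertices of $K^+$ onto $G^+$. Hence $G^+ \preceq^{wepi} K^+$ if and only if $K \sqsubseteq G$, and $\C^+$ is as required.
\end{proof}

\end{document}
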